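\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Poles of Mellin Amplitudes]{On the Poles of Mellin Amplitudes of Witten Diagrams at All Loop Orders}
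\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81T18, 81T35; Secondary 32A20, 05C21}
\keywords{Witten Diagram, Mellin Amplitude, Meromorphic Continuation, Multicommodity Flow}

\begin{abstract}
The Mellin amplitude of a Witten diagram is expected to be meromorphic, with poles that can be read off from the cuts of the diagram. This is known for trees and has been checked for special loop diagrams. In this paper we treat scalar diagrams with non-derivative couplings at every loop order. We prove that the Mellin amplitude is meromorphic, and that its families of poles are indexed by facets of the multicommodity flow polyhedron of the graph. It follows that the cutting rule holds for all four-point diagrams and for all diagrams that can be drawn in a disc. The rule fails in general: a two-loop five-point diagram has a pole which belongs to no cut, and we compute its residue. This disproves a conjecture of E.~Y.~Yuan.
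\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Notations}

\subsection{Mellin Amplitudes in Anti-de Sitter Space}

Mellin--Barnes integrals have been used in conformal field theory since K.~Symanzik's star formula (\cite{Sy}). G.~Mack proposed to write every conformal correlation function in this form (\cite{Ma}). J.~Penedones then observed that, for the perturbative correlators of anti-de Sitter space, the integrand plays the role of a scattering amplitude (\cite{Pe}). We begin with the definitions.

Let $d\geq 1$ and $h=d/2$. Let $\BH=\{X=(z,x): z>0,\ x\in\BR^d\}$ be hyperbolic space, with measure $dX=z^{-d-1}dz\,dx$. The propagator of dimension $\Delta$ is
\begin{equation}\label{eq: propagator}
G_\Delta(X,X')=\frac{1}{2\pi^h}\sum_{k\geq0}\frac{\Gamma(\Delta+2k)}{k!\,\Gamma(\Delta-h+1+k)}\,\xi^{-\Delta-2k},\qquad \xi=\frac{z^2+z'^2+|x-x'|^2}{zz'}.
\end{equation}
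A \emph{diagram} is a finite connected graph $(V,E)$ with $n\geq3$ external legs, attached at vertices $v_1,\dots,v_n$ which need not be distinct. We allow multiple edges, but no edge from a vertex to itself. The legs and edges carry real dimensions $\Delta_i>0$ and $\Delta_e>h-\frac12$. For distinct points $p_1,\dots,p_n\in\BR^d$, the Witten integral is
\begin{equation}\label{eq: Witten}
\CA(p)=\int_{\BH^V}\prod_{i=1}^n\Big(\frac{z_{v_i}}{z_{v_i}^2+|x_{v_i}-p_i|^2}\Big)^{\Delta_i}\prod_{e=vw}G_{\Delta_e}(X_v,X_w)\prod_v dX_v .
\end{equation}
We say that the diagram \emph{converges} if $\CA(p)<\infty$ for some $p$.

Let $\fM$ be the affine space of complex $\delta=(\delta_{ij})_{i\neq j}$ with $\delta_{ij}=\delta_{ji}$ and $\sum_{j\neq i}\delta_{ij}=\Delta_i$. The \emph{Mellin amplitude} is a function $M$ on $\fM$ such that
\begin{equation}\label{eq: Mellin rep}
\CA(p)=\frac{1}{\prod_i\Gamma(\Delta_i)}\int_{\Re\delta=\delta^0}M(\delta)\prod_{i<j}\Gamma(\delta_{ij})\,|p_i-p_j|^{-2\delta_{ij}}\,[d\delta].
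\end{equation}
Here $\delta^0\in\fM$ has positive entries, and the translation invariant measure $[d\delta]$ is normalized by \eqref{eq: Symanzik} below. If $n\leq d+2$, the cross-ratios of the $p_i$ are independent variables, and $\CA$ determines $M$ on the contour by Fourier inversion. For larger $n$ one uses, as is customary, the formula which is uniform in $d$; in this paper it is \eqref{eq: M}. The \emph{Mandelstam variable} of a set $I$ of legs is $s_I=\sum_{i\in I,\,j\notin I}\delta_{ij}$.

\subsection{Some Basic Structures on Graphs}\label{subsection: graphs}

For $S\subseteq V$, let $\partial S$ be the set of edges between $S$ and its complement, and let $I(S)=\{i: v_i\in S\}$. We call $\partial S$ a \emph{bond} if $S$ and $V\setminus S$ are both non-empty and connected.

For a length function $\ell\in\BR_{\geq0}^E$, let $r_\ell(i,j)$ be the least length $\ell(\gamma)$ of a path $\gamma$ from $v_i$ to $v_j$, and put
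\begin{equation}\label{eq: L}
L_\ell(\delta)=\sum_e\ell(e)\Delta_e-\sum_{i<j}r_\ell(i,j)\,\delta_{ij}.
\end{equation}
For positive numbers $\delta_{ij}$ we have the \emph{flow polyhedron}
\[
\CP(\delta)=\BR^E_{\geq0}+\sum_{i<j}\delta_{ij}\cdot\operatorname{conv}\{\one_\gamma:\gamma\text{ is a path from $v_i$ to $v_j$}\}.
\]
Its points are the edge capacities which can simultaneously carry a flow of size $\delta_{ij}$ between $v_i$ and $v_j$ for all $i<j$. The minimum of $\langle\ell,\cdot\rangle$ on $\CP(\delta)$ is $\sum r_\ell(i,j)\delta_{ij}$. Hence the normal fan $\CF$ of $\CP(\delta)$ is the subdivision of $\BR_{\geq0}^E$ into the common domains of linearity of the functions $\ell\mapsto r_\ell(i,j)$. It does not depend on $\delta$, and its rays correspond to the facets of $\CP(\delta)$.

\begin{defn}
A length function $\ell$ is \emph{extremal} if it is the primitive integral generator of a ray of $\CF$ and some $r_\ell(i,j)$ is non-zero. We set $\mu_\ell=2$ if every cycle has even length, and $\mu_\ell=1$ otherwise.
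\end{defn}

The remaining rays belong to facets lying in coordinate hyperplanes, and for them $L_\ell=\Delta_e>0$ for some $e$. To verify that $\ell\neq0$ spans a ray, it suffices to show that only the multiples of $\ell$ solve the linear equations
\begin{equation}\label{eq: ray}
\ell'(e)=0\ \text{ if }\ell(e)=0,\qquad \ell'(\gamma)=\ell'(\gamma')\ \text{ if $\gamma,\gamma'$ are $\ell$-shortest paths from $v_i$ to $v_j$}.
\end{equation}
For example, if a bond $\partial S$ separates two legs, then $\ell=\one_{\partial S}$ is extremal, $\mu_\ell=2$, and $L_\ell$ equals
\[
L_S:=\sum_{e\in\partial S}\Delta_e-s_{I(S)}.
\]

Every $x\in\CP(\delta)$ satisfies the \emph{cut condition}: $x\geq0$ and $\sum_{e\in\partial S}x_e\geq s_{I(S)}$ for all $S$. We call the diagram \emph{cut-sufficient} if, for all positive $\delta$, the cut condition implies $x\in\CP(\delta)$.

\subsection{Yuan's Conjecture and Related Work}

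Mellin amplitudes of trees are given by explicit rules (see \cite{Pe}, \cite{FKPRR}, \cite{Pa}, \cite{NVW}). Bubble diagrams and their iterates were analyzed in \cite{Pe} and \cite{FK}, and further one-loop diagrams in \cite{ABP} and \cite{Ca}. The work closest to ours is that of E.~Y.~Yuan (\cite{Y1}, \cite{Y2}). He constructed Mellin--Barnes representations at any loop order by a recursion, and located the poles in a number of examples up to two loops and for generalized bubbles. The expected answer is described in \cite[Section 1.2]{Y2}, where the lack of a proof is pointed out.

\begin{conj}[Cutting rule]\label{conj: cut}
The Mellin amplitude of any diagram is meromorphic on $\fM$, and its poles lie on the hyperplanes
\begin{equation}\label{eq: cut poles}
s_{I(S)}=\sum_{e\in\partial S}\Delta_e+2m,\qquad \partial S\text{ a bond},\quad m=0,1,2,\dots.
\end{equation}
\end{conj}

Yuan also introduced the \emph{pre-amplitude}. Up to a factor independent of $\delta$, it is the Mellin amplitude obtained when each propagator is replaced by the integrand of its spectral representation, which is a multiple of $G_{h+c_e}-G_{h-c_e}$ (see \cite{Pe}). In \cite[Section 5.6.3]{Y2} he conjectured a complete list of the poles of the pre-amplitude of an arbitrary scalar diagram. The only members of this list which depend on $\delta$ are poles of the functions
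\begin{equation}\label{eq: channel rule}
\Gamma\Big(\tfrac12\Big(\sum_{e\in\partial S}(h\pm c_e)-s_{I(S)}\Big)\Big),\qquad \partial S\text{ a bond}.
\end{equation}

Among other general results we mention S.~Hollands' parametric representation of de Sitter diagrams (\cite{Ho}), the non-perturbative study of four-point Mellin amplitudes in \cite{PSZ}, and the treatment of conformal covariance and renormalization at loop order in \cite{BMS}. To our knowledge, Conjecture \ref{conj: cut} has remained open even for $n=4$.

\subsection{Main Theorems and Organization of this Paper}

In Section \ref{section: parametric} we write every diagram as a superposition of contact diagrams with a positive density. This gives an explicit integral \eqref{eq: M} for $M$, with one variable for each edge. The integrand is estimated in Section \ref{section: estimates}, and the next three theorems are proved in Section \ref{section: mero}.

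\begin{thm}\label{thm: rep}
If a diagram converges, then there is a $\delta^0\in\fM$ with positive entries such that \eqref{eq: M} converges absolutely for $\Re\delta$ near $\delta^0$, and \eqref{eq: Mellin rep} holds for all distinct $p_1,\dots,p_n$.
\end{thm}

\begin{thm}\label{thm: mero}
The Mellin amplitude of a convergent diagram extends to a meromorphic function on $\fM$, and
\[
M(\delta)\prod_{\ell\text{ extremal}}\Gamma\big(L_\ell(\delta)/\mu_\ell\big)^{-1}
\]
is entire.
\end{thm}

Divergent diagrams are covered by dimensional regularization. The integral \eqref{eq: M} makes sense for real $h$. We regard it as a function of the independent variables $h,\Delta_e,\delta_{ij}$, with $\Delta_i=\sum_j\delta_{ij}$. A hyperplane in this space is called \emph{kinematic} if its equation cannot be written in terms of $h,\Delta_e,\Delta_i$ alone.

\begin{thm}\label{thm: dimreg}
For every diagram, $M$ extends to a meromorphic function of all complex $h,\Delta_e,\delta_{ij}$, with poles along hyperplanes. Every kinematic polar hyperplane has the form $L_\ell=-\mu_\ell m$, where $\ell$ is extremal and $m\geq0$ is an integer. Conversely, $L_\ell=0$ is a polar hyperplane for every extremal $\ell$.
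\end{thm}

Thus no family can be omitted, although residues may vanish for special dimensions. We say that a diagram \emph{obeys the cutting rule} if all its kinematic polar hyperplanes have the form \eqref{eq: cut poles}. In Section \ref{section: cutting} we determine when this happens.

\begin{thm}\label{thm: cutting}
\begin{enumerate}
\item A diagram obeys the cutting rule if and only if it is cut-sufficient. In that case Conjecture \ref{conj: cut} holds for all dimensions for which the diagram converges.
\item This is so if at most four vertices carry legs. It is also so if the graph has a planar embedding with $v_1,\dots,v_n$ on the outer face.
\item If $n=5$, every kinematic pole not of the form \eqref{eq: cut poles} lies on a hyperplane
\[
s_I=\sum_i\Delta_i-\sum_{e=vw}\varrho\big(f(v),f(w)\big)\Delta_e-2m,\qquad m=0,1,2,\dots.
\]
Here $\varrho$ is the distance in the complete bipartite graph $K_{2,3}$, $f$ is a map from $V$ to the vertices of $K_{2,3}$ with $f(v_1),\dots,f(v_5)$ distinct, and $I$ consists of the two legs sent to the smaller side.
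\end{enumerate}
\end{thm}

The poles in (3) run towards $s_I=-\infty$, opposite to those in \eqref{eq: cut poles}. They occur already at two loops. Consider the graph $K_{2,3}$ with sides $\{1,2\}$ and $\{3,4,5\}$, with the $i$-th leg attached at the vertex $i$. For a vertex $v$ of any diagram, we write
\[
D_v=\sum_{i:\,v_i=v}\Delta_i,\qquad \sigma_v=\frac12\Big(D_v+\sum_{e\ni v}\Delta_e\Big)-h .
\]

\begin{thm}\label{thm: K23}
Whenever the diagram $K_{2,3}$ converges, its Mellin amplitude has a simple pole along $s_{\{1,2\}}=\sum_i\Delta_i-\sum_e\Delta_e$, with residue
\begin{equation}\label{eq: residue}
\frac{\prod_v\Gamma(\sigma_v)}{512\,\pi^h\prod_e\Gamma(\Delta_e-h+1)}\cdot
\frac{\prod_{j=3}^5\Gamma(\frac12L_{\{j\}})\,\Gamma(\frac12L_{\{1,j\}})\,\Gamma(\frac12L_{\{2,j\}})}{\Gamma(\delta_{12})\Gamma(\delta_{34})\Gamma(\delta_{35})\Gamma(\delta_{45})}.
\end{equation}
The diagram converges if $d\leq4$ and all eleven dimensions equal some $\Delta>d/2$, and the pole is then at $s_{\{1,2\}}=-\Delta$. For $d=3$ and $d=4$, both Conjecture \ref{conj: cut} and Yuan's conjecture on pre-amplitudes are false.
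\end{thm}

For these two values of $d$ we have $n\leq d+2$, so the pole is not due to an ambiguity in $M$. Nor can it be expected to cancel in a sum of diagrams. If the eleven lines belong to distinct fields, this diagram is the whole coefficient of the product of the five couplings in the five-point function.

Throughout the paper, constants implied by $\ll$ and $\asymp$ do not depend on the variables of integration. We abbreviate $y^\Delta=\prod_ey_e^{\Delta_e}$ and $d^\times y=\prod_edy_e/y_e$, and $\circ$ denotes the entrywise product of matrices.

\section{A Parametric Representation of Witten Diagrams}\label{section: parametric}

\subsection{The Correlation Matrix and the Density}

For $y\in\BR^E$, let $T(y)$ be the symmetric $V\times V$ matrix whose $(v,w)$ entry is the sum of the $y_e$ over the edges joining $v$ and $w$. The following lemma is a form of Dempster's covariance selection (\cite{De}).

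\begin{lemma}\label{lemma: K}
For each $y\in\BR^E$ there is a unique real diagonal matrix $B(y)$ such that $K(y)=B(y)-T(y)$ is positive definite and $C(y)=K(y)^{-1}=(c_{vw})$ has all diagonal entries equal to $1$. The map $B$ is real analytic and semialgebraic.
\end{lemma}

\begin{proof}
The function $\tr(B-T)-\log\det(B-T)$ is defined on the convex set of diagonal $B$ with $B-T>0$. It tends to $+\infty$ at the boundary and at infinity. With $C=(B-T)^{-1}$, its gradient is $(1-c_{vv})_v$, and its Hessian $C\circ C$ is positive definite by Schur's product theorem. So there is exactly one critical point. It is analytic in $y$ by the implicit function theorem, and it is characterized by semialgebraic conditions.
\end{proof}

From now on $h\geq\frac12$ may be any real number, except when $\CA$ is mentioned. Put $\nu_e=\Delta_e-h>-\frac12$ and
\[
\chi_e(t)=\sum_{k\geq0}\frac{t^{2k}}{k!\,\Gamma(\nu_e+1+k)},\qquad \phi_e(t)=e^{-2t}\chi_e(t).
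\]
Poisson's integral for the Bessel function $I_{\nu_e}$ gives
\begin{equation}\label{eq: Poisson}
\phi_e(t)=\frac{4^{\nu_e}}{\sqrt\pi\,\Gamma(\nu_e+\frac12)}\int_0^1\big(u(1-u)\big)^{\nu_e-\frac12}e^{-4tu}\,du .
\end{equation}
Hence on $[0,\infty)$ the function $\phi_e$ is positive and decreasing, and
\begin{equation}\label{eq: phi bounds}
|\phi_e^{(k)}|\leq4^k\phi_e,\qquad \phi_e(t)\ll\min(1,t^{-\nu_e-\frac12}).
\end{equation}
We define the density
\begin{equation}\label{eq: Omega}
\Omega(y)=(2\pi^h)^{|V|-|E|}\,\frac{(\det C)^{h+1}}{\det(C\circ C)}\int_{(0,\infty)^V}e^{-\langle a,Ka\rangle}\prod_{e=vw}\phi_e(y_ea_va_w)\prod_va_v^{2\sigma_v}\,d^\times a .
\end{equation}
For $y\geq0$ it is positive, and it is finite exactly when all $\sigma_v>0$. Writing $c_{ij}$ for $c_{v_iv_j}$, we set
\begin{equation}\label{eq: M}
M(\delta)=\int_{(0,\infty)^E}\Omega(y)\prod_{i<j}c_{ij}(y)^{-\delta_{ij}}\;y^\Delta\,d^\times y .
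\end{equation}
The $c_{ij}$ are positive here, by the following standard fact. A positive definite matrix with non-positive off-diagonal entries has an entrywise non-negative inverse, and the inverse is entrywise positive if the matrix is irreducible.

\subsection{Reduction to Contact Diagrams}

For positive numbers $P_{ij}$, $i<j$, put
\[
\CD(P)=\int_{(0,\infty)^n}\exp\Big(-\sum_{i<j}\tau_i\tau_jP_{ij}\Big)\prod_i\tau_i^{\Delta_i}\,d^\times\tau\ \in(0,\infty].
\]
If $\delta^0\in\fM$ has positive entries, Symanzik's formula (\cite{Sy}) states that
\begin{equation}\label{eq: Symanzik}
\CD(P)=\int_{\Re\delta=\delta^0}\prod_{i<j}\Gamma(\delta_{ij})P_{ij}^{-\delta_{ij}}\,[d\delta].
\end{equation}
Indeed, the left side is the integral of the Schwartz function $\prod\exp(\delta^0_{ij}u_{ij}-P_{ij}e^{u_{ij}})$ over the subspace $u_{ij}=u_i+u_j$. The right side is the integral of its Fourier transform over the annihilator of that subspace.

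\begin{prop}\label{prop: mixture}
With $P_{ij}=|p_i-p_j|^2$, the following identity holds in $(0,\infty]$:
\[
\CA(p)=\frac1{\prod_i\Gamma(\Delta_i)}\int_{(0,\infty)^E}\Omega(y)\,\CD\big((c_{ij}(y)P_{ij})_{i<j}\big)\,y^\Delta\,d^\times y .
\]
\end{prop}

The first two steps of the proof come from the theory of hyperbolic sigma models. They are the Gaussian integration in horospherical coordinates of Spencer and Zirnbauer (\cite{SZ}), and the change of variables of Sabot, Tarr\`es and Zeng (\cite{STZ}).

\begin{proof}
All integrands are non-negative, so we may integrate in any order. By \eqref{eq: propagator},
\[
G_{\Delta_e}=\frac1{2\pi^h}\int_0^\infty t_e^{\Delta_e}\chi_e(t_e)\,e^{-t_e\xi}\,d^\times t_e .
\]
We write the $i$-th leg in \eqref{eq: Witten} as $\Gamma(\Delta_i)^{-1}\int_0^\infty\tau_i^{\Delta_i}\exp\big(-\tau_i(z_{v_i}^2+|x_{v_i}-p_i|^2)/z_{v_i}\big)d^\times\tau_i$. Put $\psi_v=1/z_v$ and $\eta_v=\sum_{i:v_i=v}\tau_i$. Let $H=\diag(\beta)-T(t)$, where $\beta\in\BR^V$ is determined by
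\begin{equation}\label{eq: H psi}
H\psi=\eta .
\end{equation}
The product of all the exponentials is then $e^{-Q}$, where
\[
Q=\tr H+\sum_{e=vw}t_e\psi_v\psi_w|x_v-x_w|^2+\sum_i\tau_i\psi_{v_i}|x_{v_i}-p_i|^2 .
\]
The part of $Q$ quadratic in $x$ has matrix $\diag(\psi)H\diag(\psi)$. It is positive definite because the graph is connected. Let $g=H^{-1}$. Since $\psi_{v_i}=\sum_jg_{v_iv_j}\tau_j$, the minimum of $Q-\tr H$ over $x$ is
\[
\sum_i\tau_i\psi_{v_i}|p_i|^2-\sum_{i,j}\tau_i\tau_jg_{v_iv_j}\,p_i\cdot p_j=\sum_{i<j}\tau_i\tau_jg_{v_iv_j}P_{ij}.
\]
The Gaussian integral over $x$ contributes $\pi^{h|V|}(\det H)^{-h}\prod\psi_v^{-d}$. The last factor turns $\prod z_v^{-d-1}dz_v$ into $d^\times\psi$.

For fixed $t$ and $\tau$, the map $\psi\mapsto\beta$ is a diffeomorphism from $(0,\infty)^V$ onto $\{\beta:H>0\}$, with inverse $\psi=H^{-1}\eta$. Differentiating \eqref{eq: H psi} gives $\diag(\psi)\,d\beta=-H\,d\psi$, so $d^\times\psi=(\det H)^{-1}\prod d\beta_v$. The new domain does not depend on $\tau$. Integrating over $\tau$, we find that $\CA(p)\prod\Gamma(\Delta_i)$ equals
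\begin{equation}\label{eq: H integral}
\frac{\pi^{h|V|}}{(2\pi^h)^{|E|}}\int_{t>0,\;H>0}\frac{e^{-\tr H}}{(\det H)^{h+1}}\,\CD\big((g_{v_iv_j}P_{ij})\big)\prod_et_e^{\Delta_e}\chi_e(t_e)\prod_vd\beta_v\;d^\times t .
\end{equation}

Finally, put $a_v=g_{vv}^{-1/2}$ and $y_e=t_e/(a_va_w)$ for $e=vw$. By Lemma \ref{lemma: K}, this is a bijection onto $(0,\infty)^V\times(0,\infty)^E$, with inverse $H=\diag(a)K(y)\diag(a)$. At fixed $t$ we have $\partial g_{vv}/\partial\beta_w=-g_{vw}^2$, and therefore
\[
\prod_vd\beta_v\;d^\times t=\frac{2^{|V|}\prod_va_v^2}{\det(C\circ C)}\;d^\times a\;d^\times y .
\]
Moreover $\det H=\prod a_v^2/\det C$ and $\tr H-2\sum t_e=\langle a,Ka\rangle$. Rescaling $\tau_i$ by $a_{v_i}$ gives $\CD((g_{v_iv_j}P_{ij}))=\prod a_v^{D_v}\CD((c_{ij}P_{ij}))$. Substituting these into \eqref{eq: H integral} proves the proposition.
\end{proof}

\begin{rk}
For two vertices joined by one edge of dimension $\Delta$, we have $y=c/(1-c^2)$, where $c$ is the off-diagonal entry of $C$. With $s$ the Mandelstam variable of the edge, \eqref{eq: M} becomes
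\[
\frac{\pi^h\Gamma(\sigma_1)\Gamma(\sigma_2)}{2\Gamma(\Delta-h+1)}\int_0^1c^{\Delta-s}\,{}_2F_1\Big(1+\frac{\Delta-D_1}2,1+\frac{\Delta-D_2}2;\Delta-h+1;c^2\Big)d^\times c .
\]
After division by the contact amplitude $\pi^h\Gamma(\frac12\sum\Delta_i-h)$, its residues are those in \cite[(40), (41)]{Pe}.
\end{rk}

\section{Uniform Estimates for the Integrand}\label{section: estimates}

The poles of $M$ will come from the regions where some of the $y_e$ tend to $0$. The other $y_e$ may be arbitrarily large at the same time, so we need estimates which are uniform on the whole orthant.

\subsection{First Step: the Correlation Matrix}

For $y\in[0,\infty)^E$, put
\[
m_{vw}(y)=\max_\gamma\prod_{e\in\gamma}\min(1,y_e),
\]
where $\gamma$ runs over the paths from $v$ to $w$. In particular $m_{vv}=1$.

\begin{lemma}\label{lemma: size}
On $[0,\infty)^E$ we have $c_{vw}\asymp m_{vw}$. If $e=vw$ is an edge, then $c_{vw}\geq y_e/(1+y_e)$.
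\end{lemma}

\begin{proof}
For $S\subseteq V$, let $N^S$ be the inverse of the principal submatrix of $K$ indexed by $S$, extended by zero. Its entries are non-negative. The rows of $KC=1$ indexed by $S$ give
\begin{equation}\label{eq: resolvent}
c_{vw}=N^S_{vw}+\sum_{u\in S,\;u'\notin S}N^S_{vu}\,T_{uu'}\,c_{u'w}\qquad(v\in S,\ w\in V).
\end{equation}
In particular $N^S_{vw}\leq c_{vw}\leq1$.

Take $S=V\setminus\{u'\}$. The case $w=u'$ of \eqref{eq: resolvent} reads $c_{vu'}=\sum_uN^S_{vu}T_{uu'}$. Hence for every $w$,
\begin{equation}\label{eq: path}
c_{vw}=N^S_{vw}+c_{vu'}c_{u'w}\geq c_{vu'}c_{u'w}.
\end{equation}
For $w=v$ this shows that $N^S_{vv}=1-c_{vu'}^2$. So if $e=vu'$ is an edge, then $c_{vu'}\geq(1-c_{vu'}^2)y_e\geq(1-c_{vu'})y_e$. This is the second assertion. Together with \eqref{eq: path}, it gives $c_{vw}\gg m_{vw}$.

For the upper bound, fix $y$ and $w$. Suppose that $c_{u'w}\leq\kappa\,m_{u'w}$ for all $u'$ outside a non-empty set $S$ with $w\notin S$. This holds for $S=V\setminus\{w\}$ and $\kappa=1$. We claim that some edge $e=uu'$ with $u\in S$, $u'\notin S$ satisfies
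\[
c_{uw}\leq2|E|\min(1,y_e)\,c_{u'w}.
\]
If $y_e\geq1$ for some $e\in\partial S$, then $c_{uu'}\geq\frac12$, and \eqref{eq: path} gives $c_{uw}\leq2c_{u'w}$. Otherwise we choose $e\in\partial S$ with $y_ec_{u'w}$ maximal, and \eqref{eq: resolvent} gives $c_{uw}\leq|E|y_ec_{u'w}$. This proves the claim. It follows that $c_{uw}\leq2|E|\kappa\,m_{uw}$, so $u$ can be removed from $S$. After $|V|-1$ steps $S$ is empty.
\end{proof}

\begin{lemma}\label{lemma: derivatives}
Let $W=(\det C)^{h+1}/\det(C\circ C)$. For every partial derivative $\partial^\alpha$ in $y$, we have
\[
|\partial^\alpha c_{vw}|\ll1,\qquad |\partial^\alpha\langle a,Ka\rangle|\ll\langle a,Ka\rangle,\qquad|\partial^\alpha W|\ll W
\]
for all $y\in\BR^E$ and $a\in\BR^V$.
\end{lemma}

\begin{proof}
Fix $y$ and let $R=C(y)^{1/2}$. Since $\tr C=|V|$, we have $\|R\|^2\leq|V|$. Let $\mathfrak u$ be the space of matrices $RDR$ with $D$ diagonal, and let $\pr$ be the orthogonal projection of the symmetric matrices onto $\mathfrak u$ for the trace form. Define $Z=Z(\zeta)$ by
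\[
RK(y+\zeta)R=1+Z .
\]
Then $Z(0)=0$ and $Z+RT(\zeta)R\in\mathfrak u$. The matrix $C(y+\zeta)=R(1+Z)^{-1}R$ has the same diagonal as $R^2$, which means that $\pr((1+Z)^{-1}-1)=0$. These two conditions combine to
\[
Z=-(1-\pr)\big(RT(\zeta)R\big)+\pr\big(Z^2(1+Z)^{-1}\big).
\]
This equation determines each Taylor coefficient of $Z$ at $\zeta=0$ from those of lower degree. Both projections have norm at most $1$. By induction, each Taylor coefficient is bounded independently of $y$.

The first two estimates follow, because $\langle a,K(y+\zeta)a\rangle=\langle R^{-1}a,(1+Z)R^{-1}a\rangle$. For the third, we have $\det C(y+\zeta)/\det C(y)=\det(1+Z)^{-1}$. Also $C\circ C$ is the matrix of the quadratic form $D\mapsto\tr(CDCD)$ on diagonal matrices. So the ratio of the values of $\det(C\circ C)$ at $y+\zeta$ and at $y$ is the determinant of the operator
\[
X\mapsto\pr\big((1+Z)^{-1}X(1+Z)^{-1}\big)
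\]
on $\mathfrak u$. Both ratios equal $1$ at $\zeta=0$, and each of their Taylor coefficients is bounded independently of $y$. The same is then true of $W(y+\zeta)/W(y)$.
\end{proof}

\subsection{Second Step: the Density}

For $\eps\in\{\pm1\}^V$, define $\eps y$ by $(\eps y)_e=\eps_v\eps_wy_e$ for $e=vw$. By the uniqueness in Lemma \ref{lemma: K},
\begin{equation}\label{eq: sign}
B(\eps y)=B(y),\qquad c_{vw}(\eps y)=\eps_v\eps_wc_{vw}(y).
\end{equation}

\begin{prop}\label{prop: Omega}
Suppose that all $\sigma_v>0$. Then $\Omega$ is real analytic on an open set which contains $[0,\infty)^E$ and is stable under all $\eps$, and $\Omega(\eps y)=\Omega(y)$ there. On $[0,\infty)^E$ we have $|\partial^\alpha\Omega|\ll\Omega$ for every $\alpha$. In particular, $\Omega(y)\asymp\Omega(y')$ for $y,y'\in[0,\infty)^E$ at bounded distance.
\end{prop}

\begin{proof}
We have
\[
e^{-\langle a,Ka\rangle}\prod\phi_e(y_ea_va_w)=e^{-\langle a,Ba\rangle}\prod\chi_e(y_ea_va_w),
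\]
and $|\chi_e(t)|\ll e^{2|t|}$ for complex $t$. Consider the open set of real $y$ for which $B(y)-T((|y_e|)_e)$ is positive definite. The integral \eqref{eq: Omega} converges uniformly in a complex neighbourhood of each of its points. The first assertion follows from this, from \eqref{eq: sign}, and from the evenness of $\chi_e$.

Now let $y\geq0$ and $Q=\langle a,Ka\rangle$. Note that $|a|^2\leq|V|Q$. By Lemma \ref{lemma: derivatives} and \eqref{eq: phi bounds},
\[
\Big|\partial^\alpha\Big(We^{-Q}\prod\phi_e(y_ea_va_w)\Big)\Big|\ll W(1+Q)^{|\alpha|}e^{-Q}\prod\phi_e(y_ea_va_w)\ll We^{-Q/2}\prod\phi_e(y_ea_va_w).
\]
We integrate, replace $a$ by $\sqrt2a$, and use that $\phi_e$ is decreasing. This gives $|\partial^\alpha\Omega|\ll\Omega$. The last assertion holds because $\log\Omega$ has bounded gradient.
\end{proof}

We say that $\Omega$ has \emph{finite mass} if $\int_{(0,\infty)^E}\Omega(y)y^\Delta d^\times y<\infty$. This will be automatic for convergent diagrams. For Theorems \ref{thm: dimreg} and \ref{thm: K23} we also need a criterion that can be checked directly. Let $\theta_e>0$ be the proportion of the spanning trees which contain $e$, and put $\rho_v=D_v-2h+h\sum_{e\ni v}\theta_e$.

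\begin{prop}\label{prop: mass}
Suppose that $\theta_e>\frac{2h-1}{2h+1}$ and $\Delta_e>h\theta_e$ for all $e$, and that
\begin{equation}\label{eq: IR}
\sum_{v\in S}\rho_v+\sum_{e\in\partial S}(\Delta_e-h\theta_e)>0\qquad\text{for all non-empty }S\subseteq V .
\end{equation}
Then $\Omega$ has finite mass. In particular, for any diagram the mass is finite when $h$ is close to $\frac12$ and all dimensions are sufficiently large.
\end{prop}

\begin{proof}
For $e=vw$, the Cauchy--Schwarz inequality and Lemma \ref{lemma: size} give
\[
(a_v-a_w)^2\leq2(1-c_{vw})\langle a,Ka\rangle\leq\frac{2\langle a,Ka\rangle}{1+y_e}.
\]
Hence there is a constant $c>0$ with
\begin{equation}\label{eq: Laplacian}
\langle a,Ka\rangle\geq c|a|^2+c\sum_{e=vw}y_e(a_v-a_w)^2 .
\end{equation}
Fix a vertex $v_0$. Keeping only $a_{v_0}^2$ and the edges of one spanning tree on the right, we see that $\det K\gg\prod y_e$, where the product is over that tree. The geometric mean over all trees gives $\det C\ll\prod_ey_e^{-\theta_e}$. By Oppenheim's inequality, $\det(C\circ C)\geq\det C$. Thus $W\ll\prod_ey_e^{-h\theta_e}$.

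We insert this bound and \eqref{eq: Laplacian} into \eqref{eq: Omega}, and put $a_v=e^{u_v}$ and $t=y_ea_va_w$. The mass is then bounded by a multiple of
\[
\int_{\BR^V}\exp\Big(\sum_v\rho_vu_v-c\sum_ve^{2u_v}\Big)\prod_{e=vw}\kappa_e(u_v-u_w)\,du,
\]
where
\[
\kappa_e(u)=\int_0^\infty t^{\Delta_e-h\theta_e}\phi_e(t)\,e^{-4ct\sinh^2(u/2)}\,d^\times t .
\]
By \eqref{eq: phi bounds}, we have $\kappa_e(u)\ll e^{-(\Delta_e-h\theta_e)|u|}$ for $|u|\geq1$. For $|u|\leq1$ we have $\kappa_e(u)\ll|u|^{-b}$ for every $b>\max(0,2h-1-2h\theta_e)$, and by hypothesis we may take $b<\theta_e$. Choose $\lambda_e<\Delta_e-h\theta_e$ such that \eqref{eq: IR} still holds with $\lambda_e$ in place of $\Delta_e-h\theta_e$. Then $\tilde\kappa_e(u)=e^{\lambda_e|u|}\kappa_e(u)$ lies in $L^{1/\theta_e}(\BR)$.

Let $u^*=\max u_v$ and $S_x=\{v:u_v\leq x\}$. Then
\[
\sum_v\rho_vu_v-\sum_{e=vw}\lambda_e|u_v-u_w|=u^*\sum_v\rho_v-\int_{\min u_v}^{u^*}\Big(\sum_{v\in S_x}\rho_v+\sum_{e\in\partial S_x}\lambda_e\Big)dx .
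\]
So by \eqref{eq: IR}, our integrand is $\ll e^{-c'|u_{v_0}|}\prod_e\tilde\kappa_e(u_v-u_w)$ for some $c'>0$. The product $\prod_e\tilde\kappa_e$ is the geometric mean, over the spanning trees, of the products of $\tilde\kappa_e^{1/\theta_e}$ over the edges of the tree. By H\"older's inequality, its integral over the $u_v$ with $v\neq v_0$ is bounded independently of $u_{v_0}$. Hence the mass is finite.

For the last assertion, note that every non-empty $S$ carries a leg or has $\partial S\neq\emptyset$.
\end{proof}

\section{Meromorphic Continuation of the Mellin Amplitudes}\label{section: mero}

\subsection{Reduction to Sectors}\label{subsection: sectors}

We will resolve the singularities of \eqref{eq: M} by monomial substitutions adapted to $\CF$. For integrals of powers of polynomials, normal fans are used in this way in \cite{KU} and \cite{NP}. The estimates of Section \ref{section: estimates} allow us to do the same for our integrand.

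\begin{prop}\label{prop: continuation}
Let $h\geq\frac12$ be real, and suppose that $\Omega$ has finite mass.
\begin{enumerate}
\item The integral \eqref{eq: M} converges absolutely if and only if $\Re L_\ell(\delta)>0$ for all extremal $\ell$.
\item If this happens for some $\delta\in\fM$, then the conclusion of Theorem \ref{thm: mero} holds.
\end{enumerate}
\end{prop}

\begin{proof}
Finite mass implies that all $\sigma_v>0$, so Proposition \ref{prop: Omega} applies. Choose a simplicial refinement of $\CF$ with the same rays.

For $E_0\subseteq E$, consider the region where $y_e\leq1$ for $e\in E_0$ and $y_e>1$ otherwise. We write $y'$ for the variables of the second kind. The face $\BR_{\geq0}^{E_0}$ of the orthant is a union of simplicial cones of dimension $q=|E_0|$. Fix one of them, with primitive generators $\ell_1,\dots,\ell_q$. The \emph{sector} in which $(-\log y_e)_{e\in E_0}$ lies in this cone is parameterized by
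\[
y_e=\prod_{k=1}^qx_k^{\ell_k(e)}\quad(e\in E_0),\qquad x\in(0,1]^q .
\]
Up to a null set, $(0,\infty)^E$ is the disjoint union of finitely many such sectors.

The functions $r_\ell(i,j)$ are linear on the cone, so on the sector $m_{v_iv_j}=\prod_kx_k^{r_{\ell_k}(i,j)}$. Put $\omega_{ij}(x,y')=c_{ij}/m_{v_iv_j}$. By Lemma \ref{lemma: size}, $\omega_{ij}\asymp1$. For fixed $y'$, the function $c_{ij}$ is analytic in $x\in\BR^q$, and the upper bound shows that it vanishes to order at least $r_{\ell_k}(i,j)$ along $x_k=0$. If a function $f$ of one variable vanishes to order at least $r\geq1$ at $0$, then
\[
x^{-r}f(x)=\frac1{(r-1)!}\int_0^1(1-t)^{r-1}f^{(r)}(tx)\,dt .
\]
We apply this in each variable and use Lemma \ref{lemma: derivatives}. It follows that $\omega_{ij}$ is analytic in $x$, and that each of its $x$-derivatives is bounded on $[0,1]^q$ uniformly in $y'$. Since $\omega_{ij}\asymp1$, the same bounds hold for $\omega_{ij}^{-\delta_{ij}}$, locally uniformly in $\delta$.

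The contribution of the sector to \eqref{eq: M} is
\begin{equation}\label{eq: sector}
|\det(\ell_1,\dots,\ell_q)|\int_{(0,1]^q}\prod_kx_k^{L_{\ell_k}(\delta)}\,F(x,\delta)\,d^\times x,
\end{equation}
where
\[
F(x,\delta)=\int_{(1,\infty)^{E\setminus E_0}}\Omega(y)\prod_{i<j}\omega_{ij}(x,y')^{-\delta_{ij}}\;y'^{\Delta}\,d^\times y' .
\]
By Proposition \ref{prop: Omega}, each $x$-derivative of this integrand is $\ll\Omega(0,y')y'^\Delta$. The majorant is integrable, because $\Omega(0,y')\asymp\Omega(y)$ and the mass is finite. Hence $\delta\mapsto F(\cdot,\delta)$ is an entire function with values in $C^\infty([0,1]^q)$. For real $\delta$ it is positive on the closed cube. Every ray of $\CF$ occurs in a sector with $E_0=E$, so (1) follows.

Suppose that $\mu_{\ell_k}=2$. Then there is an $\eps\in\{\pm1\}^V$ with $(-1)^{\ell_k(e)}=\eps_v\eps_w$ for all edges $e=vw$. Consequently $(-1)^{r_{\ell_k}(i,j)}=\eps_{v_i}\eps_{v_j}$. The substitution $x_k\mapsto-x_k$ changes $y$ into $\eps y$. By \eqref{eq: sign} and Proposition \ref{prop: Omega}, it fixes $\omega_{ij}$ and $\Omega$. So the odd $x_k$-derivatives of $F$ vanish on $x_k=0$.

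For $f\in C^\infty([0,1])$, Taylor's formula gives
\begin{equation}\label{eq: Taylor}
\int_0^1x^Lf(x)\,d^\times x=\sum_{m<N}\frac{f^{(m)}(0)}{m!\,(L+m)}+\int_0^1x^{L+N}f_N(x)\,d^\times x,
\end{equation}
where $f\mapsto f_N$ is a continuous operator on $C^\infty([0,1])$. We apply this to each variable in \eqref{eq: sector}, treating the exponents $L_{\ell_k}$ as independent complex variables. Since $N$ is arbitrary, the quotient of \eqref{eq: sector} by $\prod_k\Gamma(L_{\ell_k}/\mu_{\ell_k})$ is entire in these variables and in $\delta$. Here we take $\mu_{\ell_k}=1$ for a ray which is not extremal. Now we restrict to $\fM$. Every $L_{\ell_k}$ which is constant on $\fM$ is positive, by (1) and the hypothesis of (2), and this includes the rays which are not extremal. Summing over the sectors proves (2).
\end{proof}

\subsection{Proof of Theorems \ref{thm: rep} and \ref{thm: mero}}

Suppose that $\CA(p)<\infty$. As $c_{ij}\leq1$, we have $\CD((c_{ij}P_{ij}))\geq\CD(P)>0$. Proposition \ref{prop: mixture} therefore shows that $\Omega$ has finite mass. It remains to find the contour.

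In Proposition \ref{prop: mixture} and the integral defining $\CD$, put $y_e=e^{-\ell(e)}$ and $\tau_i=e^{u_i}$. Let $\mathcal C$ be the polyhedral cone of all $(\ell,u)$ such that
\[
\ell(e)\geq0\ \text{ for all }e,\qquad \ell(\gamma)-u_i-u_j\geq0\ \text{ for all $i<j$ and all paths $\gamma$ from $v_i$ to $v_j$}.
\]
It has non-empty interior. On $\mathcal C$ we have $\Omega\gg1$, and $\tau_i\tau_jc_{ij}\ll1$ by Lemma \ref{lemma: size}. Hence $e^{-\Lambda}$ is integrable on $\mathcal C$, where
\[
\Lambda(\ell,u)=\sum_e\Delta_e\ell(e)-\sum_i\Delta_iu_i .
\]
This forces $\Lambda>0$ on $\mathcal C\setminus\{0\}$. So $\Lambda$ remains non-negative on $\mathcal C$ after we subtract a small positive multiple of the sum of the defining forms. By Farkas' lemma,
\[
\Lambda=\sum_ef_e\,\ell(e)+\sum_{i<j}\sum_\gamma f_{ij,\gamma}\,\big(\ell(\gamma)-u_i-u_j\big)
\]
with all $f_e>0$ and all $f_{ij,\gamma}>0$.

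Put $\delta^0_{ij}=\sum_\gamma f_{ij,\gamma}>0$. Comparing the coefficients of $u_i$ shows that $\delta^0\in\fM$. Setting $u=0$ shows that $L_\ell(\delta^0)\geq\sum f_e\ell(e)>0$ for every non-zero $\ell\geq0$. Now Proposition \ref{prop: continuation} gives the convergence of \eqref{eq: M} for $\Re\delta$ near $\delta^0$, and it also gives Theorem \ref{thm: mero}. Finally we insert \eqref{eq: Symanzik} into Proposition \ref{prop: mixture}. The resulting double integral converges absolutely for all distinct $p_i$, and Fubini's theorem yields \eqref{eq: Mellin rep}. \qed

\subsection{Proof of Theorem \ref{thm: dimreg}}

By Propositions \ref{prop: mass} and \ref{prop: continuation}, the integral \eqref{eq: M} converges on a non-empty open set $\mathcal O$ of real parameters. Indeed, we may take $h$ slightly larger than $\frac12$, the $\delta_{ij}$ large, and the $\Delta_e$ larger still.

We insert \eqref{eq: Poisson} into \eqref{eq: Omega} and integrate over the overall scale of $a$. Apart from an entire factor and the factor $\Gamma(\sum\sigma_v)$, this writes $M$ as $\int_U\prod_kf_k^{\lambda_k}$. Here $U$ is the product of an open orthant, an open cube and an open simplex. The $f_k$ are positive, analytic and semialgebraic by Lemma \ref{lemma: K}, and the $\lambda_k$ are real affine functions of $h,\Delta_e,\delta_{ij}$.

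Such an integral is continued by the argument of \cite{At}. Take the Zariski closure of the graph of $(f_k)$ in a product of projective lines. By resolution of singularities, it has a smooth projective model on which the $f_k$, the volume form and the boundary of the graph have normal crossings. A partition of unity then reduces the integral to finitely many integrals of the type \eqref{eq: sector}, with affine exponents. By \eqref{eq: Taylor}, $M$ is meromorphic, with poles on a locally finite family of hyperplanes defined over $\BR$.

Let $\CH$ be a kinematic polar hyperplane, and consider the projection to the space of $(h,\Delta_e,\Delta_i)$. Its fibres are the spaces $\fM$, and $\CH$ meets each of them in a hyperplane. Outside a proper analytic subset of $\CH$, the function $M$ is locally a unit times a negative power of the equation of $\CH$. That subset meets the real points of $\CH$ in a null set. Hence, over almost every point of the image of $\mathcal O$, the restriction of $M$ to $\fM$ has a pole along $\CH\cap\fM$. By Proposition \ref{prop: continuation}, some $L_\ell+\mu_\ell m$ vanishes on $\CH\cap\fM$. There are only countably many pairs $(\ell,m)$. So one of these affine functions vanishes on a set of real points of $\CH$ of positive measure, and therefore on $\CH$.

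Conversely, let $\ell$ be extremal. Take all $\delta_{ij}=1$, and let $x$ lie in the relative interior of the facet of $\CP(\delta)$ belonging to $\ell$. This facet lies in no coordinate hyperplane, so all $x_e>0$. Consider the parameters $\delta_{ij}=N$ and $\Delta_e=Nx_e$, with $N$ large and $h$ slightly larger than $\frac12$. At this point $L_\ell=0$. In a real neighbourhood of it the mass is finite, and $L_{\ell'}>0$ for all other extremal $\ell'$. In this neighbourhood, \eqref{eq: M} is finite where $L_\ell>0$ and infinite where $L_\ell=0$. By Fatou's lemma, $M$ is unbounded near each point of an open piece of the real hyperplane $L_\ell=0$. So this hyperplane is polar. \qed

\section{The Cutting Rule}\label{section: cutting}

\subsection{Proof of Theorem \ref{thm: cutting}}

We quote three results on fractional multicommodity flows. They can also be found in \cite[Chapters 72 and 74]{Sch2}.

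\begin{thm}\label{thm: flows}
\begin{enumerate}
\item {\rm(Papernov; see \cite{Sch1})} If $\{v_1,\dots,v_n\}$ has at most four elements, the cut condition implies $x\in\CP(\delta)$.
\item {\rm(Okamura and Seymour \cite{OS})} The same holds if the graph is embedded in the plane with all $v_i$ on the outer face.
\item {\rm(Karzanov \cite{Ka})} If $n=5$, then $x\geq0$ lies in $\CP(\delta)$ if and only if
\begin{equation}\label{eq: Karzanov}
\sum_{e=vw}\varrho\big(f(v),f(w)\big)x_e\geq\sum_{i<j}\varrho\big(f(v_i),f(v_j)\big)\delta_{ij}
\end{equation}
for every map $f$ from $V$ to the vertices of $K_{2,3}$.
\end{enumerate}
\end{thm}

We will also use two elementary facts. First, every $\partial S$ is a disjoint union of bonds, and any two vertices separated by $\partial S$ are separated by one of them. So each cut inequality follows by adding inequalities of bonds. Second, if the inequality of a facet follows by adding positive multiples of valid inequalities, then each of these is an equality on the facet. Its linear part is then proportional to that of the facet. Hence a diagram is cut-sufficient if and only if every extremal $\ell$ is the indicator function of a bond.

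\begin{proof}[Proof of Theorem \ref{thm: cutting}]
If the diagram is cut-sufficient, then Theorems \ref{thm: mero} and \ref{thm: dimreg} give the assertions of (1). Together with Theorem \ref{thm: flows}, this proves (2).

Conversely, suppose that the diagram obeys the cutting rule, and let $\ell$ be extremal. If $L_\ell=0$ is kinematic, it has the form \eqref{eq: cut poles} by Theorem \ref{thm: dimreg}. Comparing the coefficients of the $\Delta_e$ gives $\ell=\one_{\partial S}$.

If $L_\ell=0$ is not kinematic, then $r_\ell(i,j)=w_i+w_j$ for some numbers $w_i$. They are non-negative by the triangle inequality. For $0<t<w_i$, let $S_i(t)$ be the set of vertices at $\ell$-distance less than $t$ from $v_i$. Then $I(S_i(t))=\{i\}$. View each edge $e$ as an interval of length $\ell(e)$. The open balls of radius $w_i$ around the $v_i$ are disjoint, and so
\[
\ell\geq\sum_i\int_0^{w_i}\one_{\partial S_i(t)}\,dt .
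\]
Also $\sum_iw_is_{\{i\}}=\sum_{i<j}r_\ell(i,j)\delta_{ij}$. Thus the inequality of the facet of $\ell$ follows by adding positive multiples of cut inequalities and of inequalities $x_e\geq0$. At least one cut occurs, since some $w_i>0$. So $\ell$ is again the indicator function of a bond. This proves (1).

Now let $n=5$. Suppose that $f(v_1),\dots,f(v_5)$ are not distinct, and identify the vertices which have the same image under $f$. The cut condition passes to the quotient, in which at most four vertices carry legs. By Theorem \ref{thm: flows}(1) the quotient carries the required flows, and this implies \eqref{eq: Karzanov}. Therefore $\CP(\delta)$ is defined by the cut condition and by the inequalities \eqref{eq: Karzanov} in which the $f(v_i)$ are distinct.

Let $\ell$ be extremal and not the indicator function of a bond. Its facet is then defined by such an $f$, so $\ell$ is proportional to $\ell_f(vw)=\varrho(f(v),f(w))$. We have $r_{\ell_f}(i,j)\geq\varrho(f(v_i),f(v_j))$, and equality must hold for all pairs because \eqref{eq: Karzanov} is attained on $\CP(\delta)$. Some of these distances equal $1$, so $\ell_f$ is primitive and $\ell=\ell_f$. As $K_{2,3}$ is bipartite, $\mu_\ell=2$. Finally,
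\[
\sum_{i<j}r_\ell(i,j)\delta_{ij}=2\sum_{i<j}\delta_{ij}-s_I=\sum_i\Delta_i-s_I .
\]
Now (3) follows from Theorems \ref{thm: mero} and \ref{thm: dimreg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: K23}}

The edges of $K_{2,3}$ are $ij$ with $i\in\{1,2\}$ and $j\in\{3,4,5\}$. Let $\one$ be the constant length function. For $\ell=\one$, the equations \eqref{eq: ray} say that $\ell'(1j)+\ell'(1k)=\ell'(2j)+\ell'(2k)$ for $j\neq k$, and that $\ell'(1j)+\ell'(2j)$ does not depend on $j$. Their solutions are constant. So $\one$ is extremal, with
\[
L_\one=s_{\{1,2\}}-\sum_{i=1}^5\Delta_i+\sum_e\Delta_e .
\]
For this diagram, a map $f$ as at the end of the previous proof is bijective. The six pairs at $\ell_f$-distance $1$ must then be edges, so $\ell_f=\one$. Hence the other extremal length functions come from the bonds, which are given by $S=\{i\}$, $\{j\}$ and $\{i,j\}$.

For a convergent diagram, $L_{\{i\}}$ and $L_{\{j\}}$ are positive constants on $\fM$. Every pair of legs other than $\{1,2\}$ is a side of a quadrilateral of legs which does not have $\{1,2\}$ as a side. Adding and subtracting a number alternately along its sides preserves $\fM$ and $L_\one$. Hence the $L_{\{i,j\}}$ and $\delta_{34},\delta_{35},\delta_{45}$ are all non-constant on the hyperplane $L_\one=0$ of $\fM$. In particular, this hyperplane is not of the form \eqref{eq: cut poles}.

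Thus only the sectors having $\ell_1=\one$ as a generator can have a pole at a generic point of this hyperplane. They have $E_0=E$, and $x_1$ scales all the $y_e$ simultaneously. Since $B(0)=1$, the Neumann series for $C$ shows that the homogeneous parts of lowest degree of its entries are
\begin{equation}\label{eq: leading}
\tilde c_{ij}=y_{ij},\qquad \tilde c_{12}=\sum_{j=3}^5y_{1j}y_{2j},\qquad\tilde c_{jk}=y_{1j}y_{1k}+y_{2j}y_{2k}\qquad(i\leq2<j<k).
\end{equation}
By \eqref{eq: sector} and \eqref{eq: Taylor}, the residue of $M$ is $\Omega(0)J$, where $J$ is the sum over these sectors of
\[
|\det(\ell_1,\dots,\ell_6)|\int_{(0,1]^5}\prod_{k=2}^6x_k^{L_{\ell_k}}\prod_{v<w}\Big(\frac{\tilde c_{vw}}{m_{vw}}\Big)^{-\delta_{vw}}d^\times x .
\]

We regard $J$ as a meromorphic function on the hyperplane $L_\one=0$ in the space of all $(\Delta_e,\delta_{vw})$. It is holomorphic wherever none of the other $L_{\ell_k}$ is a non-positive integer. They are all positive on a non-empty real open subset of the hyperplane, namely where $\delta>0$ and $(\Delta_e)$ lies in the relative interior of the facet of $\one$. The sectors in question tile the quotient of $(0,\infty)^6$ by scaling. So on this subset
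\begin{equation}\label{eq: J}
J=\int_{(0,\infty)^6/\BR_{>0}}y^\Delta\prod_{v<w}\tilde c_{vw}^{\,-\delta_{vw}},
\end{equation}
where the measure is the quotient of $d^\times y$ by $d^\times x_1$. We evaluate \eqref{eq: J} in Appendix \ref{appendix}, and the result holds on the whole hyperplane by analytic continuation. By \eqref{eq: Omega},
\[
\Omega(0)=\frac{\prod_v\Gamma(\sigma_v)}{64\,\pi^h\prod_e\Gamma(\Delta_e-h+1)},
\]
and we obtain \eqref{eq: residue}. On the hyperplane we have $\delta_{12}=\frac12\sum_jL_{\{j\}}>0$. So every Gamma function in \eqref{eq: residue} has an argument which is positive or non-constant, and the residue is not identically zero.

Next we check convergence. Let $d\leq4$, let all $\Delta_i$ equal $\Delta>h$, and suppose that
\begin{equation}\label{eq: range}
\Delta_e>\max\big(\tfrac7{12}\Delta,\ \tfrac23h,\ h-\tfrac12\big)\quad\text{for all }e .
\end{equation}
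By symmetry $\theta_e=\frac23>\frac{d-1}{d+1}$, and all $\rho_v>0$. So the mass is finite by Proposition \ref{prop: mass}. Put $\delta^0_{vw}=\Delta/4$, and spread each flow evenly over its shortest paths. Every edge then carries $\frac\Delta4+\frac\Delta{12}+\frac\Delta4=\frac7{12}\Delta$, so $L_\ell(\delta^0)>0$ for all non-zero $\ell\geq0$. By Propositions \ref{prop: continuation} and \ref{prop: mixture} and by \eqref{eq: Symanzik}, the diagram converges, and $\delta^0$ serves as a contour. This applies in particular when all $\Delta_e=\Delta$. The pole is then at $s_{\{1,2\}}=-\Delta$, which contradicts Conjecture \ref{conj: cut}.

Finally, take $\Delta=\frac32h$ and small generic real numbers $c_e$. Then \eqref{eq: range} holds for all $64$ choices $\Delta_e=h\pm c_e$. Up to a non-zero factor independent of $\delta$, the pre-amplitude is the alternating sum of the corresponding Mellin amplitudes, which share the contour $\delta^0$. The $64$ progressions
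\[
s_{\{1,2\}}=5\Delta-\sum_e(h\pm c_e)-2m
\]
are disjoint, so their leading poles do not cancel. These poles are not among those of \eqref{eq: channel rule}. Hence the conjecture of \cite[Section 5.6.3]{Y2} is false. \qed

\appendix

\section{An Elementary Integral}\label{appendix}

\begin{lemma}
Let the parameters be real, with $L_\one=0$ and with all $L_{\{j\}}$ and $L_{\{i,j\}}$ positive. Then the integral \eqref{eq: J} equals
\[
\frac18\cdot\frac{\prod_{j=3}^5\Gamma(\frac12L_{\{j\}})\,\Gamma(\frac12L_{\{1,j\}})\,\Gamma(\frac12L_{\{2,j\}})}{\Gamma(\delta_{12})\Gamma(\delta_{34})\Gamma(\delta_{35})\Gamma(\delta_{45})}.
\]
\end{lemma}

\begin{proof}
We use the variables
\[
t_j=y_{1j}y_{2j},\qquad u_{jk}=\frac{y_{1j}y_{1k}}{y_{2j}y_{2k}}\qquad(j,k\in\{3,4,5\},\ j<k).
\]
Then $d^\times y=\frac1{16}d^\times t\,d^\times u$. By \eqref{eq: leading}, $\tilde c_{12}=\sum t_j$ and $\tilde c_{jk}=(t_jt_k)^{1/2}(u_{jk}^{1/2}+u_{jk}^{-1/2})$. Put $b_j=(\Delta_{1j}-\delta_{1j})-(\Delta_{2j}-\delta_{2j})$, and put $\eta_{jk}=\frac14(b_j+b_k-b_l)$ for $\{j,k,l\}=\{3,4,5\}$. The integrand becomes
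\[
\Big(\sum_jt_j\Big)^{-\delta_{12}}\prod_jt_j^{\frac12L_{\{j\}}}\cdot\prod_{j<k}u_{jk}^{\eta_{jk}}\big(u_{jk}^{1/2}+u_{jk}^{-1/2}\big)^{-\delta_{jk}} .
\]
From the definitions,
\[
\sum_jL_{\{j\}}=2\delta_{12}+L_\one,\qquad L_{\{1,l\}}=\delta_{jk}+2\eta_{jk}+\tfrac12L_\one,\qquad L_{\{2,l\}}=\delta_{jk}-2\eta_{jk}+\tfrac12L_\one .
\]
Since $\sum t_j$ has degree $2$ in $y$, the integral over the quotient equals the integral over the region $0\leq\log\sum t_j\leq2$. By Dirichlet's formula, the $t$-integral is $2\prod_j\Gamma(\frac12L_{\{j\}})/\Gamma(\delta_{12})$. The $u_{jk}$-integral is the Beta integral
\[
\frac{\Gamma(\frac12\delta_{jk}+\eta_{jk})\,\Gamma(\frac12\delta_{jk}-\eta_{jk})}{\Gamma(\delta_{jk})}=\frac{\Gamma(\frac12L_{\{1,l\}})\,\Gamma(\frac12L_{\{2,l\}})}{\Gamma(\delta_{jk})}.
\]
Multiplying these factors and the Jacobian $\frac1{16}$ proves the lemma.
\end{proof}

\end{document}
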